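\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\numberwithin{equation}{section}
\def\A{\mathcal{A}}
\def\G{\mathcal{G}}
\def\h{\mathcal{H}}
\def\K{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\R{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\T{\mathcal{T}}
\def\bi{\mathbf{i}}
\def\bv{\mathbf{v}}

\begin{document}
\title{Minimum codegree threshold for $K_6^3$-tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every 3-uniform hypergraph on $n\in 6\mathbb N$ vertices with minimum codegree at least $9n/10+3$ can be partitioned into complete hypergraphs on six vertices, provided that $n$ is large. Minimum codegree $9n/10-3$ is not enough. Apart from perfect matchings, the threshold in the hypergraph Hajnal--Szemer\'edi problem was previously known, even asymptotically, only for the tetrahedron.
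\end{abstract}

\maketitle

\section{Introduction}

A \emph{$k$-graph} is a hypergraph all of whose edges have $k$ vertices. For $1\le \ell<k$, the \emph{minimum $\ell$-degree} $\delta_\ell(\h)$ of a $k$-graph $\h$ is the largest $m$ such that every $\ell$-set of vertices lies in at least $m$ edges. We call $\delta_{k-1}(\h)$ the \emph{minimum codegree}.

Let $\G$ be a $k$-graph on $g$ vertices. A \emph{$\G$-tiling} of $\h$ is a family of vertex-disjoint copies of $\G$ in $\h$, and it is \emph{perfect} if it covers all vertices. For $n\in g\mathbb N$, we write $t_\ell(n,\G)$ for the least $m$ such that $\delta_\ell(\h)\ge m$ forces a perfect $\G$-tiling in every $n$-vertex $k$-graph $\h$. The complete $k$-graph on $q$ vertices is denoted by $K_q^k$.

For graphs, the Hajnal--Szemer\'edi theorem \cite{HaSz} gives $t_1(n,K_q^2)=(1-1/q)n$, and K\"uhn and Osthus \cite{KO09} found the threshold of every graph up to an additive constant. For $k\ge3$, most known thresholds belong to $k$-partite $k$-graphs. The 3-graph $\mathcal C_4^3$ with four vertices and two edges was settled in \cite{KO06,CDN} for codegree and by Han and Zhao \cite{HZ} for vertex degree. Complete partite tiles were treated in \cite{Myc,HZZ}. Among non-partite 3-graphs, the codegree threshold is known for $K_4^3-e$ \cite{LM2,HLTZ} and for the generalized triangle \cite{BKMM}.

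The central problem in the area is to extend the Hajnal--Szemer\'edi theorem itself. Pikhurko \cite{Pik} showed that $t_2(n,K_4^3)\ge 3n/4-2$. Lo and Markstr\"om \cite{LM1} proved that this is asymptotically tight, and Keevash and Mycroft \cite{KM} found the exact value for large $n$. To our knowledge, $K_4^3$ has remained the only $K_q^k$ with $q>k\ge3$ for which a tiling threshold is known asymptotically. For $q\ge5$, Lo and Markstr\"om \cite{LM1} proved that
\[
t_2(n,K_q^3)\le \left(1-\frac{2}{q^2-3q+4}+o(1)\right)n,
\]
which is $(10/11+o(1))n$ for $q=6$, and Zhao \cite[Section 2]{Zhao} asked for better bounds. Recent work on large cliques can be found in \cite{DHLP}. We determine $t_2(n,K_6^3)$ up to an additive constant. Throughout the paper $\K$ stands for $K_6^3$.

\begin{theorem}[Main Result]\label{thm:main}
Let $n\in6\mathbb N$ be sufficiently large. Every 3-graph $\h$ on $n$ vertices with
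\begin{equation}\label{eq:deg}
\delta_2(\h)\ge \frac{9n}{10}+3
\end{equation}
has a perfect $\K$-tiling.
\end{theorem}

Together with the next proposition, Theorem~\ref{thm:main} gives
\[
\lceil 9n/10\rceil-2\le t_2(n,\K)\le \lceil 9n/10\rceil+3
\]
for large $n\in 6\mathbb N$. We do not determine which of these six values is correct.

\begin{proposition}\label{prop:lower}
For every $n\in6\mathbb N$ there is a 3-graph on $n$ vertices with minimum codegree at least $\lceil 9n/10\rceil-3$ and no perfect $\K$-tiling.
\end{proposition}

\begin{proof}
We take Pikhurko's construction for $K_4^3$ \cite{Pik} and replace its single line by the affine plane of order three. Steiner triple systems were used in the same way for covering problems in \cite{FZ,FMZ}, and we claim no novelty for this construction.

Let $m=\lfloor n/10\rfloor+1$. Split the vertex set into ten parts $A$ and $B_p$, $p\in\mathbb F_3^2$, each of size at most $m$, such that $|A|\in\{m-1,m\}$ is odd. All triples are edges except
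\begin{itemize}
\item the triples inside $A$,
\item the triples with one vertex in $A$ and two vertices in the same $B_p$,
\item the triples that meet $B_p$, $B_q$ and $B_r$ for some line $\{p,q,r\}$ of $\mathbb F_3^2$.
\end{itemize}
The vertices that form a non-edge with a given pair all lie in one part. So the minimum codegree is at least $n-2-m=\lceil 9n/10\rceil-3$.

Any five points of $\mathbb F_3^2$ contain a line, since otherwise each of the four directions would account for only two of their ten pairs. Hence no copy of $\K$ has exactly one vertex in $A$. No copy has three or more vertices in $A$ either. As $|A|$ is odd, there is no perfect $\K$-tiling.
\end{proof}

If we take $|A|=1$ and nine nearly equal parts $B_p$, then the minimum codegree is at least $8n/9-3$ and one vertex lies in no copy of $\K$. Lemma~\ref{lem:cover} below shows that this cannot happen when $\delta_2(\h)>8n/9$. Thus the codegree threshold for covering all vertices by copies of $\K$, a parameter introduced by Falgas-Ravry and Zhao \cite{FZ}, is $8n/9+O(1)$.

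Following the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}, we derive Theorem~\ref{thm:main} from two lemmas. The second one holds strictly below $9n/10$.

\begin{lemma}[Absorbing Lemma]\label{lem:abs}
For every $\theta>0$ there is $\gamma>0$ such that the following holds for large $n$. If an $n$-vertex 3-graph $\h$ satisfies \eqref{eq:deg}, then there is a vertex set $W$ with $|W|\le\theta n$ and $6\mid |W|$ such that $\h[W\cup U]$ has a perfect $\K$-tiling for every vertex set $U$ disjoint from $W$ with $|U|\le\gamma n$ and $6\mid |U|$.
\end{lemma}

\begin{lemma}[$\K$-tiling Lemma]\label{lem:til}
For every $\gamma>0$ and all large $n$, every $n$-vertex 3-graph $\h$ with $\delta_2(\h)\ge0.8999n$ has a $\K$-tiling that misses at most $\gamma n$ vertices.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\gamma$ and $W$ from Lemma~\ref{lem:abs} with $\theta=10^{-4}$. Then $\delta_2(\h-W)\ge0.8999n$. By Lemma~\ref{lem:til}, $\h-W$ has a $\K$-tiling whose set $U$ of uncovered vertices has size at most $\gamma n$. Since $6\mid |U|$, we can complete it with a perfect $\K$-tiling of $\h[W\cup U]$.
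\end{proof}

A copy of $K_5^3$ has ten pairs, so under \eqref{eq:deg} it may lie in only boundedly many copies of $\K$. Greedy extension is therefore too weak for both lemmas. Instead we build configurations on at most eight vertices that contain a few deliberately chosen non-edges. Such a configuration contains many overlapping copies of $K_5^3$, and blocking all of them is more expensive than blocking one. We measure this by putting weights on pairs. The passage from these finite statements to tilings uses known methods: fractional tilings as in \cite{AFHRRS}, sampling as in \cite{Lang}, and the lattice-based absorption of Han \cite{Han} and of Han and Treglown \cite{HT}, which builds on \cite{KM,KKM}.

Section~2 contains the weighting arguments that extend cliques. We prove Lemma~\ref{lem:til} in Section~3 and Lemma~\ref{lem:abs} in Section~4.

\section{Extension lemmas for cliques}

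In this section $\h=(V,E)$ is a 3-graph on $n$ vertices and $D$ is a real number with
\begin{equation}\label{eq:D}
\delta_2(\h)\ge n-D.
\end{equation}
A \emph{$j$-clique} is a $j$-set all of whose triples are edges. A vertex $u$ \emph{extends} a clique $Q$ if $u\notin Q$ and $Q+u$ is a clique. It \emph{replaces} a vertex $x$ of a 6-clique $K$ if it extends $K-x$.

\subsection{Patterns and weights}
For $S\subseteq V$ and $u\in V$, the \emph{pattern} of $u$ on $S$ is
\[
P(u)=P_S(u)=\left\{xy\in\tbinom S2:\ \{x,y,u\}\notin E\right\}.
\]
In particular, $P(u)$ includes all pairs of $S$ that contain $u$. So a vertex whose pattern has fewer than $|S|-1$ pairs lies outside $S$; we use this without further mention. A vertex $u$ extends a clique $Q\subseteq S$ with $|Q|\ge2$ if and only if $Q$ contains no pair of $P(u)$.

By \eqref{eq:D}, each pair lies in the patterns of at most $D$ vertices. Thus all but at most $\binom j2D$ vertices extend a given $j$-clique, $j\ge2$. More generally, let $\omega$ be a nonnegative weighting of the pairs of $S$, and call $u$ \emph{light} if $\omega(P(u))<1$. Double counting gives the following.

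\begin{fact}\label{fact:w}
If $\omega$ has total weight $\sigma$, then $\sum_{u\in V}\omega(P(u))\le\sigma D$. In particular, all but at most $\sigma D$ vertices are light.
\end{fact}

\subsection{Configurations with one non-edge}

\begin{lemma}\label{lem:one}
Suppose that $|S|\in\{5,6\}$ and exactly one triple $L\subseteq S$ is a non-edge. Then all but at most $\sigma D$ vertices extend one of the three cliques $S-x$, $x\in L$, where $\sigma=5.5$ if $|S|=5$ and $\sigma=9$ if $|S|=6$.
\end{lemma}

\begin{proof}
Give weight $1/2$ to the pairs that meet $L$ and weight $1$ to the others. The total weight is $\sigma$. The pattern of a light vertex is empty or consists of one pair that meets $L$. Such a vertex extends $S-x$ for some $x\in L$.
\end{proof}

\begin{lemma}\label{lem:cover}
\begin{enumerate}[\rm(i)]
\item If $n>9D$, then every pair lies in a 6-clique.
\item If $n>9.5D$, then every edge lies in a 6-clique.
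\item If $n\ge9D+2$, then for every vertex $v$ there are a vertex $u\ne v$ and a 5-clique that is extended by both $u$ and $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i) and (ii), extend the given pair or edge $R$ greedily to a 5-clique $Q$. Give weight $1$ to the pairs of $Q$ that meet $R$ and weight $1/2$ to the others. The total weight is $8.5$ in (i) and $9.5$ in (ii), so there is a light vertex $z$. Either $z$ extends $Q$, or $Q+z$ has exactly one non-edge and this non-edge is disjoint from $R$. In the second case Lemma~\ref{lem:one} gives a 6-clique containing $R$.

For (iii), take a 6-clique $K$ containing $v$ and give all its pairs weight $1/2$. As $n>7.5D$, some vertex $z$ has $|P_K(z)|\le1$. If $z$ replaces $v$, we are done. Otherwise $S=K-v+z$ has exactly one non-edge, and $v$ extends all three 5-cliques in $S$. By Lemma~\ref{lem:one}, one of them is also extended by another vertex.
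\end{proof}

\subsection{A configuration on eight vertices}
The covering example after Proposition~\ref{prop:lower} shows that the constant $9$ cannot be lowered if we insist on keeping a prescribed vertex. In the next configuration no vertex lies in all 5-cliques.

\begin{lemma}\label{lem:eight}
Let $S$ be the disjoint union of a triple $L'$ and a 5-set $X=\{t,x,x',y,z\}$. Suppose that the non-edges in $S$ are exactly $L'$, $xyz$, $x'yz$ and $txx'$. Then all but at most $8D$ vertices extend some 5-clique in $S$.
\end{lemma}

\begin{proof}
The edges inside $X$ form the family
\[
\T=\{txy,\ txz,\ tx'y,\ tx'z,\ tyz,\ xx'y,\ xx'z\},
\]
and $T\cup(L'-\ell)$ is a 5-clique for all $T\in\T$ and $\ell\in L'$. Call a collection of subsets of $X$ \emph{avoidable} if some $T\in\T$ contains none of them. The following collections are avoidable.
\begin{enumerate}[(a)]
\item \emph{Any two pairs.} Indeed, a pair lies in at most three of the seven triples.
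\item \emph{Any three pairs other than $xx'$.} Otherwise one of them lies in $xx'y$, so it is $xy$ or $x'y$, and similarly another is $xz$ or $x'z$. These two pairs miss $tyz$, one of $txy,tx'y$, and one of $txz,tx'z$. No pair lies in all three of these triples.
\item \emph{A vertex and a pair other than $xx'$.} By symmetry the vertex is $t$, $x$ or $y$. The triples without it are $\{xx'y,xx'z\}$, $\{tx'y,tx'z,tyz\}$ and $\{txz,tx'z,xx'z\}$, respectively. No pair other than $xx'$ lies in all triples of one of these lists.
\item \emph{Two vertices that do not form one of the pairs $tx$, $tx'$, $yz$.} The other three vertices form a member of $\T$.
\end{enumerate}

Give weight $1/2$ to $xx'$ and to the three pairs in $L'$, and weight $1/4$ to the other $24$ pairs of $S$. The total weight is $8$. Let $u$ be light. Either $P(u)$ has at most two pairs, at most one of which lies in $L'$, or $P(u)$ consists of three pairs of weight $1/4$. We need $T$ and $\ell$ such that $T\cup(L'-\ell)$ contains no pair of $P(u)$.

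If no pair of $P(u)$ meets $L'$, we use (a) or (b). Otherwise choose a pair $e\in P(u)$ that meets $L'$, taking the pair inside $L'$ if there is one, and let $\ell\in e\cap L'$. It suffices that the sets $f\cap X$, $f\in P(u)\setminus\{e\}$, be avoidable. This follows from (a) and (c), unless $P(u)$ consists of three pairs between $X$ and $L'$. In that case, since $tx$, $tx'$ and $yz$ do not form a triangle, two of the three ends in $X$ are equal or satisfy (d). We then take $e$ to be the third pair.
\end{proof}

\section{Proof of Lemma~\ref{lem:til}}

A \emph{perfect fractional $\K$-tiling} is a nonnegative weighting of the 6-cliques in which the cliques through each vertex have total weight $1$.

\begin{lemma}\label{lem:frac}
Every 3-graph $\h=(V,E)$ on $n\ge249$ vertices with $\delta_2(\h)\ge0.8996n$ has a perfect fractional $\K$-tiling.
\end{lemma}

\begin{proof}
Put $D=n/9.96$. Then \eqref{eq:D} holds and $D\ge25$. By Farkas' lemma, it suffices to find, for every $w\colon V\to\mathbb R$, a 6-clique on which the average of $w$ is at most its average on $V$.

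Order the vertices so that $w(v_1)\le\dots\le w(v_n)$, and define the \emph{rank} of $v_i$ to be $(i-1)/D$. For $0\le\rho\le9$, the set $U_\rho$ of vertices of rank at most $\rho$ has more than $\rho D$ elements. A $j$-set is \emph{bounded by} $(\rho_1,\dots,\rho_j)$ if its vertices can be listed so that the $i$th one has rank at most $\rho_i$. Starting from $v_1,v_2$ and extending greedily, we obtain a 4-clique $Q_4$ bounded by $(0,0.04,1,3)$ and a 5-clique $Q_5$ bounded by $(0,0.04,1,3,6)$.

We repeatedly use the following observation. Let $0\le\zeta\le\rho\le9$ and $\rho+\zeta=\binom{|S|}2$.
\begin{equation}\label{eq:single}
\text{If $P_S(u)\ne\emptyset$ for all $u\in U_\rho$, then $|P_S(z)|=1$ for some $z\in U_\zeta$.}
\end{equation}
Indeed, otherwise $\sum_u|P_S(u)|\ge|U_\rho|+|U_\zeta|>\binom{|S|}2D$, contrary to Fact~\ref{fact:w}.

\begin{claim}\label{clm:low}
There are 6-cliques $K_0$ and $K_1$ that are bounded by $(0,0.04,3,6,8.5,9)$ and $(0.04,1,1,3,6,9)$, respectively. There is also a 5-clique $Q$ bounded by $(1,1,1,3,5.5)$.
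\end{claim}

\begin{proof}
For $K_0$, follow the proof of Lemma~\ref{lem:cover}(i) with the pair $v_1v_2$ and the clique $Q_5$, choosing $z$ in $U_{8.5}$ and the last vertex in $U_9$.

If a vertex of $U_9$ extends $Q_5$, we have $K_1$. Otherwise \eqref{eq:single} gives $z\in U_1$ such that $Q_5+z$ has exactly one non-edge. By Lemma~\ref{lem:one}, a vertex of $U_9$ extends a 5-clique in $Q_5+z$, and this gives $K_1$.

In the same way, either a vertex of $U_{5.5}$ extends $Q_4$, or there is $z\in U_{0.5}$ such that a vertex of $U_{5.5}$ extends a 4-clique in $Q_4+z$. This gives $Q$.
\end{proof}

\begin{claim}\label{clm:high}
For $8\le\rho\le9$ there is a 6-clique bounded by $(2,\,3,\,5.5,\,15-\rho,\,48-5\rho,\,\rho)$.
\end{claim}

\begin{proof}
Suppose not. We add three vertices to $Q$, of ranks at most $10-\rho\le2$, $15-\rho$ and $48-5\rho$. Every 5-clique in the sets that we build is then bounded by $(2,3,5.5,15-\rho,48-5\rho)$, so no vertex of $U_\rho$ extends it.

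By \eqref{eq:single}, we can add a vertex of $U_{10-\rho}$ to $Q$ and obtain a 6-set $S_1$ with exactly one non-edge $L$. By \eqref{eq:single} again, the pattern on $S_1$ of some vertex of $U_{15-\rho}$ is a single pair. This pair is disjoint from $L$, because the vertex extends no 5-clique in $S_1$. Adding the vertex gives a set $S_2=L\cup L'\cup\{t\}$ whose only non-edges are the disjoint triples $L$ and $L'$.

Give weight $1/2$ to the six pairs of $S_2$ that contain $t$ and weight $1/3$ to the other fifteen. The total weight is $8$. Let $u\in U_\rho$ be light. Then $P(u)$ has at most two pairs, and at most one of them contains $t$. Moreover, one cannot meet all pairs of $P(u)$ with one vertex of $L$ and one vertex of $L'$. Hence $P(u)$ has exactly two pairs, both miss one of the two triples, say $L'$, and they have no common vertex in $L$. This forces $P(u)=\{tx,yz\}$ with $L=\{x,y,z\}$, a pattern of weight $5/6$.

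If $U_{48-5\rho}$ contained no light vertex, the weights of all patterns would add up to at least
\[
\tfrac56|U_\rho|+\tfrac16|U_{48-5\rho}|>8D,
\]
contrary to Fact~\ref{fact:w}. So there is a light vertex $x'\in U_{48-5\rho}$. The set $S_2+x'$ is the configuration of Lemma~\ref{lem:eight}. Thus a vertex of $U_8\subseteq U_\rho$ extends one of its 5-cliques, a contradiction.
\end{proof}

Let $K_2$ and $K_3$ be given by Claim~\ref{clm:high} with $\rho=8.6$ and $\rho=8.25$. We combine the four cliques with the following coefficients, whose sum is $9.96/6$.
\[
\begin{array}{c|l|c}
 &\text{bounds}&\lambda_i\\ \hline
K_0&(0,\ 0.04,\ 3,\ 6,\ 8.5,\ 9)&0.04\\
K_1&(0.04,\ 1,\ 1,\ 3,\ 6,\ 9)&0.92\\
K_2&(2,\ 3,\ 5,\ 5.5,\ 6.4,\ 8.6)&0.40\\
K_3&(2,\ 3,\ 5.5,\ 6.75,\ 6.75,\ 8.25)&0.30
\end{array}
\]
Place mass $\lambda_i$ at each of the six bounds of $K_i$, and let $m(\rho)$ be the total mass in $[\rho,\infty)$. Its values are
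\[
\begin{array}{c|ccccccc}
\rho&9&8.6&8.5&8.25&6.75&6.4&6\\
m(\rho)&0.96&1.36&1.40&1.70&2.30&2.70&3.66\\ \hline
\rho&5.5&5&3&2&1&0.04&0\\
m(\rho)&4.36&4.76&6.42&7.12&8.96&9.92&9.96
\end{array}
\]
In every case $m(\rho)\le9.96-\rho$. So we can move these masses to the right until they fill $[0,9.96)$ uniformly. The function $f(\rho)=w(v_{\lfloor\rho D\rfloor+1})$ is nondecreasing on this interval, and $w(v)\le f(\rho)$ whenever $v$ has rank at most $\rho$. Therefore
\[
\sum_{i=0}^3\lambda_i\sum_{v\in K_i}w(v)\le\int_0^{9.96}f(\rho)\,d\rho=\frac{9.96}{n}\sum_{v\in V}w(v).
\]
It follows that one of the four cliques is as required.
\end{proof}

Call an $s$-set $S\subseteq V(\h)$ \emph{good} if $\delta_2(\h[S])\ge0.8997s$. If $S$ is good and $s\ge10^4$, then Lemma~\ref{lem:frac} applies to $\h[S]$ and to $\h[S-v]$ for every $v\in S$. The next fact follows from Hoeffding's inequality for the hypergeometric distribution and a union bound over the pairs of $S$.

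\begin{fact}\label{fact:sample}
Let $s$ be large and let $n$ be large compared with $s$. If $\h$ has $n$ vertices and $\delta_2(\h)\ge0.8999n$, then every vertex lies in at least $(1-1/s)\binom{n-1}{s-1}$ good $s$-sets.
\end{fact}

We also need Kahn's form of the Frankl--R\"odl--Pippenger theorem.

\begin{theorem}[Kahn \cite{Kahn}]\label{thm:kahn}
For all $k$ and $\epsilon>0$ there is $\eta>0$ with the following property. Let $\varphi$ be a nonnegative weighting of the edges of a $k$-graph such that the edges through any vertex have total weight at most $1$, and the edges through any pair have total weight at most $\eta$. Then there is a matching with at least $(1-\epsilon)\sum_e\varphi(e)$ edges.
\end{theorem}

\begin{proof}[Proof of Lemma~\ref{lem:til}]
Fix a large $s\ge2/\gamma$. For each good $s$-set $S$, let $\varphi_S$ be a perfect fractional $\K$-tiling of $\h[S]$, and put $\varphi=\binom{n-1}{s-1}^{-1}\sum_S\varphi_S$. By Fact~\ref{fact:sample}, the 6-cliques through any vertex have total weight between $1-1/s$ and $1$. Those through any pair have total weight at most $(s-1)/(n-1)$. Apply Theorem~\ref{thm:kahn} with $\epsilon=\gamma/2$ to the 6-graph of 6-cliques. We obtain a $\K$-tiling that covers at least $(1-\gamma/2)(1-1/s)n\ge(1-\gamma)n$ vertices.
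\end{proof}

\section{Proof of Lemma~\ref{lem:abs}}

\subsection{Consistent colorings}
A coloring $\chi$ of the vertices of $\h$ by elements of an abelian group is \emph{consistent} if the sum $\chi(K)=\sum_{v\in K}\chi(v)$ is the same for all 6-cliques $K$. For example, the indicator function of $A$ modulo $2$ is consistent in Proposition~\ref{prop:lower}. Under a consistent coloring, a vertex can only replace vertices of its own color.

In this subsection $\h$ has $n$ vertices and satisfies \eqref{eq:D}, and $\chi$ is a consistent coloring of $\h$.

\begin{lemma}\label{lem:four}
If a 6-clique $K$ has exactly four vertices of some color, then $n\le10D$. If, in addition, its other two vertices have different colors, then $n\le29D/3$.
\end{lemma}

\begin{proof}
Call the color of the four vertices red, and let $B=\{b,b'\}$ be the rest of $K$. Consistency gives two rules.
\begin{enumerate}[(R1)]
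\item A vertex that extends a 5-clique formed by three red vertices and $B$ is red.
\item A vertex that extends a 5-clique formed by four red vertices and one vertex of $B$ is not red.
\end{enumerate}
Let $\tau=1$ if $\chi(b)=\chi(b')$ and $\tau=2/3$ otherwise. Suppose that $n>(9+\tau)D$.

In each step below, $bb'$ has weight $\tau$ and every other pair has weight at least $1/3$. Then $bb'$ is not in the pattern of any light vertex. This is clear if $\tau=1$. If $\tau=2/3$, the pattern would be exactly $\{bb'\}$, and the vertex would replace both $b$ and $b'$ in $K$. So every pair in the pattern of a light vertex contains a red vertex.

\smallskip
\noindent\textbf{Step 1.} Give the other pairs of $K$ weight $1/2$. The total weight is $7+\tau$, so there is a light vertex. Its pattern has at most one pair, so it replaces a red vertex and is red. It cannot replace $b$ or $b'$, so its pattern is exactly one pair of red vertices. Adding it to $K$ gives a set
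\[
S_1=L\cup\{p,q\}\cup B,
\]
where $L\cup\{p,q\}$ consists of five red vertices and the triple $L$ is the only non-edge.

\smallskip
\noindent\textbf{Step 2.} Give weight $1/3$ to the six pairs between $L$ and $B$, and weight $1/2$ to the remaining fourteen pairs of $S_1$ other than $bb'$. The total weight is $9+\tau$, so there is a light vertex $r$. Its pattern has at most two pairs, and if there are two, then one of them joins $L$ to $B$.

Delete a red vertex from each pair of $P(r)$. The remaining red vertices of $S_1$ contain a triple other than $L$, so $r$ is red by (R1). If $pq\notin P(r)$, then every pair of $P(r)$ meets $L\cup B$, and we can meet all of them with one vertex of $L$ and one vertex of $B$. Deleting these two vertices from $S_1$ leaves a 5-clique that is extended by $r$, contrary to (R2). Thus $P(r)$ consists of $pq$ and at most one pair between $L$ and $B$. Put $L'=\{p,q,r\}$ and
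\[
S_2=L\cup L'\cup B.
\]
After relabeling, every non-edge of $S_2$ is one of $L$, $L'$ and $xrb$, where $x\in L$.

\smallskip
\noindent\textbf{Step 3.} Give weight $1/3$ to the $27$ pairs of $S_2$ other than $bb'$. The total weight is $9+\tau$, so there is a light vertex $u$. Its pattern has at most two pairs.

Delete a red vertex from each of these pairs, and take four of the remaining red vertices of $S_2$. Of their four triples, at most one is $L$ or $L'$, and at most two contain both $x$ and $r$. Some triple therefore forms a 5-clique with $B$, and $u$ extends this clique. By (R1), $u$ is red.

On the other hand, we can meet all pairs of $P(u)$ with at most two vertices taken from different sets among $L$, $L'$, $B$. This is immediate unless two pairs lie inside the same set, and then they have a common vertex. From each unused set, take its vertex in $\{x,r,b\}$. Deleting the three chosen vertices from $S_2$ leaves a 5-clique with four red vertices and one vertex of $B$. It is extended by $u$, contrary to (R2).
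\end{proof}

\begin{lemma}\label{lem:three}
If $n>29D/3$, then $\chi$ uses at most two colors.
\end{lemma}

\begin{proof}
Otherwise take one vertex from each of the two smallest color classes. At least $n/3>D$ vertices lie outside these classes, so some edge has three different colors. By Lemma~\ref{lem:cover}(ii), this edge lies in a 6-clique $K$. By Lemma~\ref{lem:four}, no color appears four times on $K$. Hence $K$ has at most four monochromatic pairs. Give them weight $1$, and give the other pairs weight $1/2$. The total weight is at most $9.5$, so there is a light vertex. It replaces two vertices of different colors, a contradiction.
\end{proof}

\begin{lemma}\label{lem:two}
If $\chi$ uses exactly two colors, each at least twice, then $n\le10D$.
\end{lemma}

\begin{proof}
Call the colors red and blue, and suppose that $n>10D$. Then every 5-clique extends. Start with two vertices of the smaller color class, add two vertices of the larger class, which has more than $3D$ vertices, and extend greedily to a 6-clique $K$. By Lemma~\ref{lem:four}, $K$ has three vertices of each color.

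Suppose that some 6-clique has exactly five red vertices. On this clique every pattern is nonempty, and the pattern of every blue vertex has at least two pairs. Thus $n+n_{\rm blue}\le15D$, where $n_{\rm blue}$ is the number of blue vertices. If another 6-clique has exactly five blue vertices, then also $n+n_{\rm red}\le15D$, and so $3n\le30D$, which is false. By symmetry we may assume that no 6-clique has exactly five red vertices. Since every 5-clique extends, Lemma~\ref{lem:four} now shows that
\begin{equation}\label{eq:41}
\text{no 5-clique has four red vertices and one blue vertex.}
\end{equation}

Let $B$ be the set of blue vertices of $K$. Give weight $1$ to the pairs in $B$ and weight $1/2$ to the other pairs of $K$, for a total of $9$. As in Step~1 above, a light vertex is red and its pattern is one pair of red vertices. Adding it gives a set $S=L\cup\{p\}\cup B$, where $L+p$ is red and the triple $L$ is the only non-edge.

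Now give weight $1$ to the three blue pairs of $S$, weight $1/2$ to the six red pairs, and weight $1/3$ to the twelve mixed pairs. The total weight is $10$, so there is a light vertex $u$. Its pattern has at most two pairs, none of them blue and at most one of them red.

Delete a red vertex from each pair of $P(u)$. Two of the remaining red vertices form with $B$ a 5-clique that is extended by $u$. Comparing with $K$, we see that $u$ is red. Next choose $x\in L$ that meets the red pair of $P(u)$, if there is one, and choose $b\in B$ that lies in no pair of $P(u)$. Then $u$ extends the 4-clique $(L-x)\cup\{p,b\}$, contrary to \eqref{eq:41}.
\end{proof}

\subsection{Reachability and the lattice}
From now on $\h=(V,E)$ satisfies \eqref{eq:deg} and $n$ is large. Two vertices $u,v$ are \emph{$(\alpha,i)$-reachable} if there are at least $\alpha n^{6i-1}$ sets $Y$ of size $6i-1$ such that $\h[Y+u]$ and $\h[Y+v]$ both have perfect $\K$-tilings. We use the following special case of \cite[Lemma 4.1]{HT}.

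\begin{lemma}[Han and Treglown \cite{HT}]\label{lem:HT}
Let $\delta>0$ and let $c\ge2$ be an integer. For every sufficiently small $\alpha>0$ there is $\beta>0$ such that the following holds for large $n$. Suppose that every vertex of an $n$-vertex 3-graph is $(\alpha,1)$-reachable to at least $\delta n$ vertices, and that among any $c+1$ vertices some two are $(\alpha,1)$-reachable. Then the vertex set can be partitioned into at most $c$ parts, each of size at least $(\delta-\alpha)n$, such that any two vertices in the same part are $(\beta,2^{c-1})$-reachable.
\end{lemma}

Let us check the hypotheses. Fix a vertex $v$ and a large constant $s$. By Lemma~\ref{lem:cover}(iii), every good $s$-set containing $v$ contains a vertex $u\ne v$ and a 5-clique $Q$ extended by both $u$ and $v$. By Fact~\ref{fact:sample}, the number of such pairs $(u,Q)$ in $\h$ is at least
\[
\frac12\binom{n-1}{s-1}\Big/\binom{n-7}{s-7}\ge2\delta n^6
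\]
for an absolute constant $\delta>0$. Hence $v$ extends at least $2\delta n^5$ 5-cliques, and for $\alpha\le\delta$ it is $(\alpha,1)$-reachable to at least $\delta n$ vertices. Let $c=\lceil1/\delta\rceil$. If $\alpha$ is small, then by inclusion--exclusion, among any $c+1$ vertices there are two that extend at least $\alpha n^5$ common 5-cliques.

So Lemma~\ref{lem:HT} gives a partition $V=V_1\cup\dots\cup V_r$ with $r\le c$ and $|V_j|\ge\delta n/2$, in which any two vertices of one part are $(\beta,t)$-reachable. Here $t=2^{c-1}$ and $\beta>0$ are absolute constants.

The \emph{index vector} of $U\subseteq V$ is $\bi(U)=(|U\cap V_1|,\dots,|U\cap V_r|)$. Enlarge the constant $s$ so that a random $s$-set is good and meets every $V_j$ with probability more than $1/2$. Put $\mu=1/(2c^6s^6)$. Call a vector \emph{robust} if it is the index vector of at least $\mu n^6$ 6-cliques, and let $\cL\subseteq\mathbb Z^r$ be the lattice generated by the robust vectors. Define
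\[
\chi\colon V\to\mathbb Z^r/\cL,\qquad \chi(v)=\bi(\{v\})+\cL .
\]
Thus $\chi(U)=\sum_{v\in U}\chi(v)$ is zero if and only if $\bi(U)\in\cL$.

The full strength of \eqref{eq:deg} is used only in the next claim.

\begin{claim}\label{clm:switch}
There is a family $\cS$ of at most five disjoint 6-cliques with the following property. For every $U\subseteq V$ with $6\mid|U|$, some subfamily $\cS'\subseteq\cS$ satisfies $\chi(U)+\sum_{K\in\cS'}\chi(K)=0$.
\end{claim}

\begin{proof}
At most $c^6\mu n^6$ 6-cliques have a non-robust index vector. A random $s$-set contains one of them with probability at most $c^6\mu s^6=1/2$. So there is a good $s$-set $S$ that meets every $V_j$ and all of whose 6-cliques have robust index vectors. The coloring $\chi$ is consistent on $\h[S]$, with sum $0$. By Lemma~\ref{lem:three}, applied with $D=0.1003s$, it uses at most two colors on $S$, and hence on $V$.

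Let $\Gamma$ be the cyclic group generated by the difference of the two colors, and let $\Gamma=\{0\}$ if there is only one color. Comparing with a 6-clique in $S$ shows that $\chi(U)\in\Gamma$ whenever $6\mid|U|$. If $\Gamma=\{0\}$, we take $\cS=\emptyset$. So assume that there are two colors, red and blue.

We show that $|\Gamma|\le6$. Let $v\in S$ be blue. By Lemma~\ref{lem:frac}, both $\h[S]$ and $\h[S-v]$ have perfect fractional $\K$-tilings. If every 6-clique in $S$ had exactly $j$ red vertices, then the positive number of red vertices in $S$ would equal both $js/6$ and $j(s-1)/6$, which is impossible. So two 6-cliques in $S$ have different numbers $j,j'$ of red vertices. Both have sum $0$, and therefore $|\Gamma|$ divides $j-j'$.

We now choose the cliques of $\cS$ one at a time. Let $\Sigma\subseteq\Gamma$ be the set of the sums of all subfamilies of the cliques chosen so far; initially $\Sigma=\{0\}$. Each new clique will enlarge $\Sigma$, and we stop when $\Sigma=\Gamma$. If $\Sigma\ne\Gamma$, then at most four cliques have been chosen, and
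\[
\Lambda=\{g\in\Gamma:\ \Sigma+g=\Sigma\}
\]
is a proper subgroup of $\Gamma$. Delete the chosen cliques from $\h$. The remaining 3-graph has at least $n-24$ vertices and satisfies \eqref{eq:D}, for its own order, with $D=n/10-3$. Note that $n-24>10D$. On this 3-graph, $\chi$ modulo $\Lambda$ uses exactly two colors, each at least twice. By Lemma~\ref{lem:two} it is not consistent, so there is a 6-clique $K$ with $\chi(K)\notin\Lambda$. Adding $K$ to $\cS$ enlarges $\Sigma$.
\end{proof}

\subsection{The absorbing set}

\begin{proof}[Proof of Lemma~\ref{lem:abs}]
Fix a basis of $\cL$ and express its members by robust vectors. This gives a constant $\kappa$ such that every $\mathbf x\in\cL$ is an integer combination of robust vectors with coefficients of absolute value at most $\kappa\|\mathbf x\|_1$. There are only finitely many possible sets of robust vectors, so we may take $\kappa$ to be absolute. Choose
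\[
1/n\ll\gamma\ll\xi\ll\theta,\ \mu,\ \beta,\ 1/t,\ 1/\kappa .
\]
The set $W$ will consist of the family $\cS$ from Claim~\ref{clm:switch} and two more families $\A$ and $\R$.

\medskip
\noindent\textbf{The family $\A$.} Let $h=36t$. An $h$-set $A$ \emph{absorbs} a 6-set $T$ if $A\cap T=\emptyset$ and both $\h[A]$ and $\h[A\cup T]$ have perfect $\K$-tilings. Suppose that $T=\{v_1,\dots,v_6\}$ has a robust index vector. Choose a 6-clique $\{u_1,\dots,u_6\}$ with $u_i$ in the same part as $v_i$ for each $i$. Then choose $(6t-1)$-sets $Y_i$ such that $\h[Y_i+u_i]$ and $\h[Y_i+v_i]$ have perfect $\K$-tilings. We take all these sets disjoint from each other, from $T$ and from the members of $\cS$. There are at least $\frac\mu2n^6\bigl(\frac\beta2n^{6t-1}\bigr)^6$ ways to do this, and each resulting set $\bigcup_i(Y_i+u_i)$ absorbs $T$. So at least $\beta'n^h$ sets that avoid $\cS$ absorb $T$, where $\beta'>0$ is an absolute constant.

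Select each $h$-set that avoids $\cS$ independently with probability $\xi n^{1-h}$. The expected number of intersecting pairs of selected sets is at most $\xi^2n/2$. By the inequalities of Chernoff and Markov, with positive probability
\begin{itemize}
\item at most $\xi n$ sets are selected,
\item every $T$ as above is absorbed by at least $\beta'\xi n/2$ selected sets,
\item at most $\xi^2n$ pairs of selected sets intersect.
\end{itemize}
Discard the sets that belong to intersecting pairs and those that absorb no 6-set. We are left with a family $\A$ of at most $\xi n$ disjoint sets, each having a perfect $\K$-tiling. Every 6-set with a robust index vector is absorbed by at least $\xi^2n$ members of $\A$.

\medskip
\noindent\textbf{The family $\R$.} For each robust vector, greedily choose $\lceil2\kappa\gamma n\rceil$ 6-cliques with this index vector, disjoint from each other and from all sets chosen before. This is possible because fewer than $\mu n$ vertices are ever used, and each vertex lies in at most $n^5$ 6-cliques. Let $\R$ be the family of all these cliques.

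\medskip
Let $W$ be the union of the members of $\cS$, $\A$ and $\R$. Then $|W|\le\theta n$ and $6\mid|W|$. Let $U$ be disjoint from $W$, with $|U|\le\gamma n$ and $6\mid|U|$. By Claim~\ref{clm:switch}, we can add some members of $\cS$ to $U$ and obtain a set $U'$ with $\bi(U')\in\cL$ and $|U'|\le2\gamma n$. Write
\[
\bi(U')=\sum_{\bv\text{ robust}}a_{\bv}\bv,\qquad a_{\bv}\in\mathbb Z,\quad |a_{\bv}|\le2\kappa\gamma n .
\]
For each $\bv$ with $a_{\bv}<0$, add to $U'$ exactly $|a_{\bv}|$ members of $\R$ with index vector $\bv$. The resulting set has index vector $\sum_{a_{\bv}>0}a_{\bv}\bv$. It can therefore be split into at most $2c^6\kappa\gamma n\le\xi^2n$ sets of size six with robust index vectors. We absorb them with distinct members of $\A$. Every unused member of $\cS$, $\A$ and $\R$ has a perfect $\K$-tiling of its own, so $\h[W\cup U]$ has a perfect $\K$-tiling.
\end{proof}

\begin{thebibliography}{99}

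\bibitem{AFHRRS} N. Alon, P. Frankl, H. Huang, V. R\"odl, A. Ruci\'nski, and B. Sudakov. Large matchings in uniform hypergraphs and the conjectures of Erd\H{o}s and Samuels. \emph{J. Combin. Theory Ser. A}, 119:1200--1215, 2012.

\bibitem{BKMM} C. Bowtell, A. Kathapurkar, N. Morrison, and R. Mycroft. Perfect tilings of 3-graphs with the generalised triangle. arXiv:2505.05606.

\bibitem{CDN} A. Czygrinow, L. DeBiasio, and B. Nagle. Tiling 3-uniform hypergraphs with $K_4^3-2e$. \emph{J. Graph Theory}, 75:124--136, 2014.

\bibitem{DHLP} M. Delcourt, C. Henderson, T. Lesgourgues, and L. Postle. Hypergraph Hajnal--Szemer\'edi. arXiv:2611.26513.

\bibitem{FMZ} V. Falgas-Ravry, K. Markstr\"om, and Y. Zhao. Triangle-degrees in graphs and tetrahedron coverings in 3-graphs. \emph{Combin. Probab. Comput.}, 30:175--199, 2021.

\bibitem{FZ} V. Falgas-Ravry and Y. Zhao. Codegree thresholds for covering 3-uniform hypergraphs. \emph{SIAM J. Discrete Math.}, 30:1899--1917, 2016.

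\bibitem{HaSz} A. Hajnal and E. Szemer\'edi. Proof of a conjecture of P. Erd\H{o}s. In \emph{Combinatorial Theory and its Applications II}, pages 601--623. North-Holland, 1970.

\bibitem{Han} J. Han. Decision problem for perfect matchings in dense $k$-uniform hypergraphs. \emph{Trans. Amer. Math. Soc.}, 369:5197--5218, 2017.

\bibitem{HLTZ} J. Han, A. Lo, A. Treglown, and Y. Zhao. Exact minimum codegree threshold for $K_4^-$-factors. \emph{Combin. Probab. Comput.}, 26:856--885, 2017.

\bibitem{HT} J. Han and A. Treglown. The complexity of perfect matchings and packings in dense hypergraphs. \emph{J. Combin. Theory Ser. B}, 141:72--104, 2020.

\bibitem{HZZ} J. Han, C. Zang, and Y. Zhao. Minimum vertex degree thresholds for tiling complete 3-partite 3-graphs. \emph{J. Combin. Theory Ser. A}, 149:115--147, 2017.

\bibitem{HZ} J. Han and Y. Zhao. Minimum vertex degree threshold for $\mathcal C_4^3$-tiling. \emph{J. Graph Theory}, 79:300--317, 2015.

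\bibitem{Kahn} J. Kahn. A linear programming perspective on the Frankl--R\"odl--Pippenger theorem. \emph{Random Structures Algorithms}, 8:149--157, 1996.

\bibitem{KKM} P. Keevash, F. Knox, and R. Mycroft. Polynomial-time perfect matchings in dense hypergraphs. \emph{Adv. Math.}, 269:265--334, 2015.

\bibitem{KM} P. Keevash and R. Mycroft. A geometric theory for hypergraph matching. \emph{Mem. Amer. Math. Soc.}, 233(1098), 2015.

\bibitem{KO06} D. K\"uhn and D. Osthus. Loose Hamilton cycles in 3-uniform hypergraphs of high minimum degree. \emph{J. Combin. Theory Ser. B}, 96:767--821, 2006.

\bibitem{KO09} D. K\"uhn and D. Osthus. The minimum degree threshold for perfect graph packings. \emph{Combinatorica}, 29:65--107, 2009.

\bibitem{Lang} R. Lang. Tiling dense hypergraphs. arXiv:2308.12281.

\bibitem{LM2} A. Lo and K. Markstr\"om. Minimum codegree threshold for $(K_4^3-e)$-factors. \emph{J. Combin. Theory Ser. A}, 120:708--721, 2013.

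\bibitem{LM1} A. Lo and K. Markstr\"om. $F$-factors in hypergraphs via absorption. \emph{Graphs Combin.}, 31:679--712, 2015.

\bibitem{Myc} R. Mycroft. Packing $k$-partite $k$-uniform hypergraphs. \emph{J. Combin. Theory Ser. A}, 138:60--132, 2016.

\bibitem{Pik} O. Pikhurko. Perfect matchings and $K_4^3$-tilings in hypergraphs of large codegree. \emph{Graphs Combin.}, 24:391--404, 2008.

\bibitem{RRS} V. R\"odl, A. Ruci\'nski, and E. Szemer\'edi. A Dirac-type theorem for 3-uniform hypergraphs. \emph{Combin. Probab. Comput.}, 15:229--251, 2006.

\bibitem{Zhao} Y. Zhao. Recent advances on Dirac-type problems for hypergraphs. In \emph{Recent Trends in Combinatorics}, pages 145--165. Springer, 2016.

\end{thebibliography}
\end{document}
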